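\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rev}{\leftrightarrow}

\title{Four Reversible Hinged Dissections Connect\\ Any Two Polygons of Equal Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two simple polygons of equal area are joined by a sequence of four reversible hinged dissections (chain hinged dissections that turn a polygon inside out), with all intermediate polygons simple. Akiyama, Demaine, and Langerman showed that a single such dissection exists exactly for noncrossing nets of one polyhedron. With four, equal area is the only condition. More strongly, any finitely many polygons of equal area can each be turned into one and the same polygon in two steps, and the number two is optimal.
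\end{abstract}

\section{Introduction}

A \emph{dissection} cuts one polygon into finitely many pieces that can be moved rigidly to form another. It is \emph{hinged} \cite{Fre} when the pieces stay attached in a chain. It is \emph{reversible} when the chain also turns inside out, so that the boundary of each polygon becomes the set of cuts in the other. The classical example is Dudeney's dissection of a triangle into a square \cite{Dud}, and the general notion is due to Akiyama and Nakamura \cite{AN}.

Throughout, a \emph{polygon} is the closed region bounded by a simple closed polygonal curve, so slits, pinch points, and overlaps are excluded. A \emph{motion} is an orientation-preserving isometry. A \emph{link} is a polygon with two distinct boundary points, its first and second \emph{hinge}. Its boundary consists of two arcs from the first hinge to the second, one blue and one red. A \emph{reversible hinged dissection} of $A$ and $B$ is a cyclic sequence of links with two placements by motions. In the first, the links tile $A$, and their blue arcs, concatenated in order, traverse $\partial A$ once. In the second, they tile $B$, and their red arcs, concatenated in order, traverse $\partial B$ once. We then write $A\rev B$ and call this a \emph{step}. As in \cite{ADL}, only the two end configurations matter, and a hinge may touch links other than the two that it joins.

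Abbott et al.\ \cite{Abb} proved that any finitely many polygons of equal area have a common hinged dissection. Reversibility is much more restrictive. Building on work of Akiyama, Langerman, and Matsunaga \cite{ALM}, Akiyama, Demaine, and Langerman \cite[Theorem~3.1]{ADL} proved that $A\rev B$ holds exactly when some polyhedron homeomorphic to a sphere unfolds to $A$ and to $B$ along noncrossing cut trees. This describes what one step can do. We show that the condition disappears once four steps are allowed. To our knowledge, it was not known that polygons of equal area can always be joined by any finite number of steps.

Our three results are as follows.
\begin{enumerate}
\item For any polygons $A_1,\dots,A_k$ of equal area, there are polygons $N_1,\dots,N_k$ and a single polygon $C$ with $A_i\rev N_i\rev C$ for all $i$ (Theorem~\ref{thm:main}). Hence two polygons are joined by four steps if and only if their areas agree (Corollary~\ref{cor:four}).
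\item The two steps to $C$ cannot be reduced to one, even for two rectangles (Theorem~\ref{thm:lower}). The worst-case number of steps between two polygons is therefore three or four. We do not determine which.
\item Any finitely many polygons of equal area have a common chain hinged dissection, with prescribed endpoints, in which no two hinges coincide in any of the polygons (Theorem~\ref{thm:string}).
\end{enumerate}

The third result is the tool for the first. Distinct hinges let us draw a simple curve along the chain, and this curve becomes the boundary of every $N_i$. The construction of \cite{Abb} folds many hinges onto one point, so we give a different one.

\section{Pinned Dissections}

The main lemma of this section says that every area-preserving, orientation-preserving affine map can be imitated by a dissection with distinct hinges. It is convenient to allow any Eulerian pattern of hinges for now, and to extract a chain later.

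A \emph{pinned dissection} of polygons $R_1,\dots,R_k$ consists of polygonal pieces, for each $i$ a placement of the pieces by motions that tiles $R_i$, and finitely many \emph{marks}. A mark is a boundary point of a specified piece. Some marks are paired into \emph{pins}, and the others are \emph{terminals}. We require the following.
\begin{enumerate}
\item The two marks of a pin belong to different pieces and land on the same point in every placement.
\item No other two marks land on the same point in any placement.
\item Every piece has an even number of marks, and the multigraph of pieces and pins is connected.
\end{enumerate}

Let $f$ be a piecewise affine homeomorphism from a polygon $R$ onto a polygon $f(R)$. To \emph{realize $f$ with terminals $T\subset\partial R$} is to give a pinned dissection of $R$ and $f(R)$ with exactly one terminal for each $t\in T$, landing on $t$ and on $f(t)$. We call $f$ \emph{realizable on $R$} if this can be done for every finite $T$ of even size, with the pins avoiding any prescribed finite subsets of $R$ and $f(R)$. We call these subsets \emph{forbidden}. The map $f$ is \emph{flexible} if it is realizable on every polygon in its domain. A motion is flexible, using a single piece.

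\begin{lemma}\label{lem:glue}
(a) If $R$ is tiled by polygons on each of which $f$ is realizable, then $f$ is realizable on $R$.

(b) Let $f_i\colon R_i\to R_{i+1}$ be flexible for $1\le i<k$, and let $T\subset\partial R_1$ have even size. Then $R_1,\dots,R_k$ have a pinned dissection whose terminals land on the points of $T$ and their successive images, and whose pins avoid any prescribed finite subsets of the $R_i$. In particular, a composition of flexible maps is flexible.
\end{lemma}

\begin{proof}
(a) Assign each point of $T$ to one tile containing it. Take a rooted spanning tree of the graph in which two tiles are adjacent if they share a segment. Working from the leaves, choose one or two new points on the segment between each tile and its parent, and assign them to both tiles, so that the child has an even number of points. The root then also has an even number. Choose these points distinct, outside $T$, and so that neither they nor their images are forbidden.

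Now realize $f$ on one tile at a time, with the assigned points as terminals. Each time, also forbid all assigned points, their images, and the positions of the earlier pins. Finally, pair the two terminals at each new point into a pin.

(b) For $k=1$, use one piece. Suppose that we have the dissection for $R_1,\dots,R_{k-1}$, with pins that also avoid the preimage under $f_{k-1}$ of the forbidden subset of $R_k$. Take the pieces one at a time, as they lie in $R_{k-1}$, and realize $f_{k-1}$ on each with its marks as terminals. The subpieces inherit the first $k-1$ placements and acquire a placement that tiles $R_k$. An old mark at $z\in R_{k-1}$ lands on $f_{k-1}(z)$, so old pins remain pins and no other old marks collide. The new pins must miss the forbidden points, the old marks, and the earlier new pins in all $k$ placements. This excludes only finitely many points for each piece. Parity and connectivity are preserved.

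For the last assertion, apply this to any polygon in the domain and forget the intermediate placements.
\end{proof}

Write $f_s(x,y)=(x+sy,y)$ for the horizontal shear of slope $s$. The next lemma contains the only two explicit dissections that we need. The first is a four-piece slide of a kind familiar from \cite{Fre}. The second adds a pinwheel, like those of hinged tessellations, in order to change parity.

\begin{lemma}\label{lem:shear}
The shear $f_s$ is realizable on
\begin{enumerate}
\item[(a)] every trapezoid with two horizontal bases of positive length, and
\item[(b)] every triangle with a horizontal base of length $w$ and height $H$ such that $|s|H\le w/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $s\ne0$. Slice the polygon horizontally at the heights of all terminals and forbidden points. We want every slice to satisfy
\begin{equation}\label{eq:slice}
|s|\cdot(\text{height})\le\tfrac25\cdot(\text{length of midline}).
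\end{equation}
In case (a), further slicing achieves this. In case (b) it is automatic, because a slice of height $h$ has a midline of length at least $wh/(2H)$.

As in Lemma~\ref{lem:glue}(a), join consecutive slices by one or two pins on their common base, so that each slice has an even number of terminals, all on its bases. It remains to realize $f_s$ on one slice, with all pins strictly between the two base lines in both placements. One base may be a single point.

We use only translations and half-turns, so we may make any affine change of coordinates. By \eqref{eq:slice}, we may thus assume that the shear is $f_{2\delta}$ with $0<\delta\le1/10$, and that the slice is
\[
Q_\kappa=\{(x,y): |y|\le1,\ -\delta y\le x\le 1+(\kappa-\delta)y\},\qquad |\kappa|\le1 .
\]
Its image under the shear is the mirror image of $Q_{-\kappa}$ in the $x$-axis. Name the following points:
\begin{gather*}
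a=(\delta,-1),\quad a'=(1-\kappa+\delta,-1),\quad b=(-\delta,1),\quad b'=(1+\kappa-\delta,1),\\
m=(0,0),\quad n=(2\delta,0),\quad n'=(1-2\delta,0),\quad m'=(1,0),\quad u=(\delta^2,-\delta),\\
m_1=\tfrac12(a+u),\quad n_1=m_1+(\delta,\delta),\quad m_2=\tfrac12(u+b),\quad n_2=m_2+(\delta,-\delta),\\
c=\bigl(\tfrac12(1+\delta^2),0\bigr),\quad c_X=c+(\delta,0),\quad c_Y=c-(\delta,0),\quad c_W=c-(0,\delta).
\end{gather*}
The numbers of terminals on the two bases are both even or both odd. Use the corresponding dissection from this table.
\[
\begin{array}{l|l|l|l|l}
 &\text{piece}&\text{vertices}&\text{image of }z&\text{pinned at}\\ \hline
\text{even}&X&a,\ a',\ m',\ n&z-(2\delta,0)&n,\ m'\\
 &Y&m,\ n',\ b',\ b&z+(2\delta,0)&m,\ n'\\
 &F&a,\ n,\ m&m+n-z&m,\ n\\
 &F'&n',\ m',\ b'&m'+n'-z&m',\ n'\\ \hline
\text{odd}&X&a,\ a',\ m',\ c_X,\ n_1&z-(2\delta,0)&n_1,\ c_X,\ m'\\
 &Y&m_2,\ c_Y,\ n',\ b',\ b&z+(2\delta,0)&m_2,\ c_Y,\ n'\\
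 &W&u,\ m_1,\ c_W,\ n_2&z+(0,2\delta)&m_1,\ n_2\\
 &F_1&a,\ n_1,\ m_1&2m_1+(0,2\delta)-z&m_1,\ n_1\\
 &F_2&u,\ n_2,\ m_2&2m_2+(2\delta,0)-z&m_2,\ n_2\\
 &G&c_Y,\ c_W,\ c_X&2c-z&c_X,\ c_Y\\
 &F'&n',\ m',\ b'&m'+n'-z&m',\ n'
\end{array}
\]

In the even case, $X\cup F$ and $Y\cup F'$ are the parts of $Q_\kappa$ below and above the $x$-axis. In the odd case, the following points are collinear in the order listed:
\begin{itemize}
\item $m_1,n_1,c_W,c_X$ on the line $x-y=(1+\delta)^2/2$;
\item $m_2,n_2,c_Y,c_W$ on the line $x+y=(1-\delta)^2/2$;
\item $c_Y,c_X,n',m'$ on the $x$-axis.
\end{itemize}
These three segments lie in $Q_\kappa$ by convexity. They cut it into the triangle $G$ and the convex regions $X\cup F_1$, $W\cup F_2$, and $Y\cup F'$. So the pieces tile $Q_\kappa$ in both cases.

Substituting the vertices shows that the motions carry $X,Y,W,F_1,F_2,G,F,F'$ onto the mirror images of the pieces $Y,X,W,F_2,F_1,G,F,F'$ of $Q_{-\kappa}$, respectively. Hence the moved pieces tile the sheared slice. The same substitution shows that the two motions at each pin agree there, and that the pins land bijectively on the mirror images of the pins. The pins are therefore distinct and satisfy $|y|<1$ in both placements.

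Finally, $X$ contains the lower base, $Y$ contains the upper base, and their motions agree with the shear on these bases. Put the terminals on $X$ and $Y$. Every piece then has an even number of marks, and the pins connect the pieces.
\end{proof}

The restriction in (b) excludes very sharp triangles, however small $s$ is. To compose many shears, we need one bound on $s$ that works for all triangles. The next two lemmas obtain it by shearing in other directions.

\begin{lemma}\label{lem:criterion}
Let $\tau$ be a triangle with longest side $L$ and shortest side at least $L/20$. Let $g$ be an affine map of determinant $1$ that lengthens one side of $\tau$, shortens another, and changes the squared length of each side by at most $L^2/6000$. Then $g$ is realizable on $\tau$.
\end{lemma}

\begin{proof}
Scale so that $L=1$. Let $M$ be the linear part of $g$, and put $\Phi(v,v')=\langle Mv,Mv'\rangle-\langle v,v'\rangle$. The set $K=\tau-\tau$ is the convex hull of the three side vectors and their negatives. The side vectors sum to zero, so polarization gives $|\Phi|\le\frac32\cdot\frac1{6000}=\frac1{4000}$ on $K\times K$.

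Let $e$ and $e'$ be the lengthened and shortened sides, directed so that $\langle e,e'\rangle\ge0$. Some convex combination $d$ of them satisfies $\Phi(d,d)=0$, and $|d|^2\ge\frac12\cdot\frac1{400}=\frac1{800}$. Rotate the coordinates to make $d$ horizontal. Since $|Md|=|d|$, the map $g$ is a shear $f_s$ followed by a motion, and $|\Phi(v,d)|=|s\,v_y|\,|d|$. The height $H$ of $\tau$ therefore satisfies
\[
|s|H\le\frac1{4000|d|}\le\frac{|d|}5 .
\]
Because $d\in K$, the longest horizontal chord of $\tau$ has length at least $|d|$. This chord passes through a vertex and divides $\tau$ into at most two triangles. Apply Lemma~\ref{lem:shear}(b) to each, and then Lemma~\ref{lem:glue}(a).
\end{proof}

Call a triangle \emph{moderate} if the ratio of its longest side to its shortest side lies in $[3/2,17]$. Its angles may be arbitrarily small. Put $\varepsilon=10^{-9}$.

\begin{lemma}\label{lem:moderate}
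If $\tau$ is moderate and $|s|\le\varepsilon$, then some homeomorphism $g\colon\tau\to f_s(\tau)$ is realizable on $\tau$ and agrees with $f_s$ at the three vertices.
\end{lemma}

\begin{proof}
Scale the longest side to $1$, and let $e_1,e_2,e_3$ be the side vectors in cyclic order. The points at fraction $t$ along the three sides divide $\tau$ into a central triangle and three corner triangles. Each corner triangle has a fraction $t(1-t)$ of the area. Put $\mu=10^{-6}$ and $t=\frac12-\mu$. Let $h\colon\tau\to\tau$ fix the vertices and map the four cells for $t$ affinely onto the four cells for $1-t$. Then $h$ has determinant $1$ on each cell. Set $g=f_s\circ h$.

Before and after applying $h$, the sides of each cell differ in length by at most $2\mu$ from $|e_1|/2$, $|e_2|/2$, and $|e_3|/2$. So each cell has side ratio less than $20$ and longest side more than $0.49$.

In a corner cell, $h$ changes the squared lengths of the two sides on $\partial\tau$ by $2\mu|e_i|^2$ and $-2\mu|e_j|^2$, for some $i\neq j$. The central cell has sides $(1-t)e_i+te_{i+1}$, which become $te_i+(1-t)e_{i+1}$. Their squared lengths change by $2\mu(|e_{i+1}|^2-|e_i|^2)$. These three numbers sum to zero, and one of them has absolute value at least $2\mu\cdot\frac59$. Thus in every cell, one squared side length increases and another decreases, each by at least $2\mu/17^2>2\varepsilon$, and none changes by more than $2\mu$.

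Applying $f_s$ changes each squared length by at most a further $|s|+s^2\le2\varepsilon$. So Lemma~\ref{lem:criterion} applies to $g$ on all four cells, and Lemma~\ref{lem:glue}(a) finishes the proof.
\end{proof}

\begin{lemma}\label{lem:affine}
Every affine map of determinant $1$ is flexible.
\end{lemma}

\begin{proof}
Every such map is a composition of motions and shears $f_s$ with $|s|\le\varepsilon$. Every polygon is tiled by triangles with a horizontal base. By Lemma~\ref{lem:glue}, it therefore suffices to show that such a shear is realizable on such a triangle. By Lemma~\ref{lem:shear}(b), we may assume that the height is more than $32$ times the base.

Given the terminals $T$, cut the triangle horizontally into a trapezoid and a small \emph{tip}. Make the cut so close to the apex that the tip and its image contain no terminal or forbidden point, except possibly at the apex. Let $w$ be the length of the base of the tip, and let $L>32w$ be the length of its median from the apex. Choose the integer $n\ge4$ with $8w\le2^{2-n}L<16w$.

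Let $z_0,z_1$ be the ends of the base of the tip. For $2\le j\le n$, let $z_j$ lie at fraction $2^{j-n}$ of the way to the apex, starting from $z_0$ if $j$ is even and from $z_1$ if $j$ is odd. Then $z_n$ is the apex, and the triangles $\tau_j=z_{j-1}z_jz_{j+1}$, for $1\le j<n$, tile the tip.

These triangles are moderate. Indeed, put $\ell_0=\ell_1=0$ and $\ell_j=2^{j-n}L\ge 8w$ for $j\ge2$. Each $z_j$ is within $w/2$ of the point at distance $\ell_j$ along the median, so $|z_i-z_j|$ is within $w$ of $|\ell_i-\ell_j|$. Thus $\tau_1$ has one side $w$ and two sides in $[7w,17w]$. The sides of $\tau_2$, divided by $\ell_2$, are within $1/8$ of $1,1,2$. For $j\ge3$, the sides of $\tau_j$, divided by $\ell_{j-1}$, are within $1/8$ of $1,2,3$.

Realize $f_s$ on the trapezoid by Lemma~\ref{lem:shear}(a), and realize the map of Lemma~\ref{lem:moderate} on each $\tau_j$, with the following terminals.
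\begin{itemize}
\item If $z_n\in T$, give the trapezoid $(T\setminus\{z_n\})\cup\{z_1\}$, and give $\tau_j$ the points $z_j,z_{j+1}$.
\item If $z_n\notin T$, give the trapezoid $T\cup\{z_0,z_1\}$, give $\tau_j$ the points $z_{j-1},z_{j+1}$ for $j\le n-2$, and give $\tau_{n-1}$ the points $z_{n-2},z_{n-1}$.
\end{itemize}
Treat the parts one at a time, also forbidding $T$, all the $z_j$, their images, and the earlier pins. Each $z_j$ with $j<n$ carries either no terminal or two, and in the latter case both land on $f_s(z_j)$. Pairing these into pins connects all the parts and leaves exactly the terminals~$T$.
\end{proof}

\section{Chains with Distinct Hinges}

A \emph{marked polygon} $(R,p,q)$ is a polygon with two distinct boundary points. A \emph{string} of it is a sequence of marked polygons $(S_j,h_{j-1},h_j)$, $1\le j\le m$, such that the pieces $S_j$ tile $R$ and the \emph{hinges} $p=h_0,h_1,\dots,h_m=q$ are distinct. Two strings are \emph{congruent} if they have the same number of pieces and, for each $j$, their $j$th marked polygons differ by a motion. A piece is \emph{proper} if it is convex and the open segment between its two hinges lies in its interior.

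We pass from affine maps to arbitrary polygons through an area-preserving homeomorphism. Without the marked points, the next lemma is a special case of a theorem of Henriques and Pak \cite{HP}. A related reduction of hinged dissection to triangles with prescribed vertices is due to Eppstein \cite{Epp}.

\begin{lemma}\label{lem:homeo}
Any two marked polygons of equal area are related by a flexible homeomorphism that respects the marked points.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:affine} and~\ref{lem:glue}(a), every piecewise affine homeomorphism that preserves area and orientation is flexible. It suffices to find such a map from $(R,p,q)$ to a square with two opposite corners marked.

Count as vertices of $R$ the points $p$ and $q$ and at least one point inside each boundary arc between them, and triangulate $R$ by diagonals. Regard the result as an abstract disk, made of triangles whose edges are identified affinely. Replacing any triangle by another of the same area changes this disk by a map of the required kind. In particular, two adjacent triangles may be made isosceles with their common edge as base. They then form a convex kite, which we may cut along its other diagonal instead. So we can flip any diagonal.

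Flip until all diagonals start at $p$. The triangles on either side of $pq$ can now be laid next to one another, with apex $p$ and collinear bases, to form a single triangle. This leaves two triangles with common side $pq$. One more flip, through a kite as above, gives two triangles of equal area whose unshared vertices are $p$ and $q$. Map them to the two halves of the square.
\end{proof}

\begin{theorem}\label{thm:string}
Marked polygons $(R_i,p_i,q_i)$, $1\le i\le k$, of equal area have congruent strings with proper pieces. The hinges other than $p_i,q_i$ can be made to avoid any prescribed finite subsets of the~$R_i$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:homeo} and~\ref{lem:glue}(b) give a pinned dissection whose two terminals land on $p_i$ and $q_i$, and whose pins avoid the prescribed sets. We extract a chain by the standard argument for noncrossing Euler trails; compare \cite{DEEHO}.

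On each piece, match the marks in pairs so that no two pairs interleave along the boundary. The matchings and the pins together form one path between the terminals, and possibly some cycles. If there is a cycle, then by connectivity some piece has marks from two different components. It then has two such marks $x,y$ that are consecutive on its boundary. Replace their pairs $xx',yy'$ by $xy,x'y'$. This creates no interleaving, and it merges the two components because at least one of them is a cycle. Repeat until only the path remains. Now cut each piece along disjoint polygonal arcs into polygons, one for each pair. The result is a family of congruent strings.

It remains to replace each piece $(S,h,h')$ by a string of proper pieces, in the same way in all placements. Every new hinge will be chosen freely from a segment interior to $S$, so it can be kept away from the other hinges and the prescribed sets.

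A convex piece splits into two proper ones: cut it along a line that meets its interior and strictly separates its hinges, and put a new hinge inside the cut. For general $S$, take a triangulation by diagonals. Start with the triangles on a path of the dual tree from a triangle containing $h$ to one containing $h'$, with a hinge on each diagonal crossed. Add the remaining triangles one at a time, each across a diagonal $e$ from the part already covered, as follows.

Make all current pieces proper. Choose one with a segment along $e$, and a point $z$ inside that segment which is not a hinge. Cut the piece along the line through $z$ and the midpoint of its two hinges. This line strictly separates the hinges, and both halves have a segment along $e$. Insert the new triangle into the string between the two halves, with one new hinge on each of these segments. When all triangles have been added, make the pieces proper once more.
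\end{proof}

\section{Sequences of Reversible Hinged Dissections}

We are ready for the main result. Its first step uses the perimeter-halving gluing \cite[Chapter~25]{DO}. Both steps cut thin isosceles triangles along edges, a device also used in \cite{Abb}. We check tilings by the following consequence of the additivity of winding numbers.
\begin{quote}
(W)\quad If the counterclockwise boundaries of some polygons add up to a simple closed curve, after oppositely directed segments cancel, then these polygons tile the region bounded by that curve.
\end{quote}

\begin{theorem}\label{thm:main}
For any polygons $A_1,\dots,A_k$ of equal area, there are polygons $N_1,\dots,N_k$ and $C$ such that $A_i\rev N_i\rev C$ for every $i$.
\end{theorem}

\begin{proof}
\emph{Preparing the boundaries.}
Let $A$ be one of the $A_i$. Choose an affine function $\lambda$ that vanishes at one vertex $u$ of $A$ and is positive on the rest of $A$. Choose a point $x\neq u$ on an edge at $u$, and let $\rho_0$ be the half-turn about $x$. If $x$ is close enough to $u$, then $A\cap\{\lambda\le2\lambda(x)\}$ is a triangle with one side $I=[u,\rho_0u]$ on that edge. If both $z$ and $\rho_0z$ lie in $A$, then both lie in this triangle, and hence on $I$. Therefore
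\[
A\cap\rho_0A=I .
\]

Let $y$ be the point halfway around $\partial A$ from $x$. Let $\alpha$ be the counterclockwise arc of $\partial A$ from $x$ to $y$, and let $\beta$ be the other arc. Call two points of $\partial A$ \emph{mates} if they are reached by walking the same distance from $x$ in opposite directions. Only $x$ and $y$ are their own mates.

Subdivide $\alpha$ at points $x=c_{-1},c_0,\dots,c_r=y$, where $c_0$ is an endpoint of $I$. Include all vertices of $A$ on $\alpha$ and the mates of all vertices on $\beta$. For $1\le j\le r$, let $\rho_j$ be the motion that takes each point of $c_{j-1}c_j$ to its mate. The half-turn $\rho_0$ does the same for $j=0$. For $0\le j\le r$, let $D_j$ be the isosceles triangle of area $\sigma$ with base $c_{j-1}c_j$, on the inner side of that segment. Then $\rho_jD_j$ stands on the outer side of $\beta$. Put $E_0=\rho_0A$, and $E_j=\rho_jD_j$ for $j\ge1$.

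When $\sigma$ is small, all these triangles are thin, and the following statements hold.
\begin{enumerate}
\item[(i)] The $D_j$ lie in $A$, meet $\partial A$ only in their bases, and meet one another only at common endpoints of bases. So the closure $R$ of $A\setminus\bigcup_jD_j$ is a polygon.
\item[(ii)] For $j\ge1$, the triangle $E_j$ meets $A$ only in its base. Among $E_0,\dots,E_r$, only consecutive sets meet, and $E_j\cap E_{j+1}$ is the mate of $c_j$.
\end{enumerate}
For the part of (ii) about $E_0$, note that the bases of $E_1,\dots,E_r$ lie in $A$, and so meet $E_0$ only at the endpoint $\rho_0c_0$ of $I$.

With $v$ the apex of $D_0$, we obtain a string of $(A,x,y)$:
\[
(D_0,x,v),\quad (R,v,c_0),\quad (D_1,c_0,c_1),\quad\dots,\quad (D_r,c_{r-1},y).
\]

\emph{A common string.}
Carry out this preparation for all the $A_i$ with the same $r$, adding subdivision points as needed, and with the same $\sigma$. Corresponding terms of the $k$ strings then have equal areas. Apply Theorem~\ref{thm:string} to the $r+2$ families of corresponding terms, one family at a time. Each time, forbid all hinges already present, including $v$ and the $c_j$, and the mates of those on the boundary. Two new hinges within one term cannot be mates, since $D_j\cap\partial A\subset\alpha$, while $R$ meets $\alpha$ only at the points $c_j$. We obtain congruent strings of $A_1,\dots,A_k$, with proper pieces $S_1,\dots,S_m$, in which no two distinct hinges are mates.

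Let $d$ be the largest diameter of a piece. In each $S_j$, draw a polygonal arc $\gamma_j$ through the interior from its first hinge to its second, as follows. Take the line through the hinges as the horizontal axis, and let $\gamma_j$ be the graph of a piecewise linear function close to zero. Make this function attain a positive maximum exactly along one horizontal edge, and a negative minimum exactly along another. Make it oscillate so often near its ends that both of these edges are more than $d$ from either end, measured along $\gamma_j$.

The arc $\gamma_j$ cuts $S_j$ into a left and a right \emph{half}. Since $S_j$ is proper, each half has a supporting line that touches it exactly in one of the two horizontal edges. Call this edge the \emph{foot} of the half. The $2m$ halves do not depend on $i$.

\emph{The first step.}
Again let $A$ be one of the $A_i$. Because the hinges are distinct, the arcs $\gamma_j$ join into a simple arc $\gamma$ from $x$ to $y$, which meets $\partial A$ only at hinges. For each $j=0,\dots,r$, apply $\rho_j$ to the part of $\gamma$ between $c_{j-1}$ and $c_j$. The image lies in $E_j$. By (ii), these images join into a simple arc $\gamma^*$ from $x$ to $y$. By (ii) and the identity $A\cap E_0=I$, the arc $\gamma^*$ meets $A$ only at mates of hinges. Hence $\gamma\cap\gamma^*=\{x,y\}$, and $\gamma\cup\gamma^*$ bounds a polygon~$N$.

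The hinges on $\alpha$ occur in the same order along $\alpha$ and along $\gamma$. Otherwise two disjoint subarcs of $\gamma$ would join interleaved pairs of points of $\partial A$. The same holds for $\beta$. For any two consecutive hinges on $\alpha$, or on $\beta$, the boundary arc and the subarc of $\gamma$ between them bound a polygon, which we call a \emph{face}. The faces tile $A$ by (W). Those along $\alpha$ lie to the right of $\gamma$, and those along $\beta$ lie to the left.

Order the faces cyclically along $\partial A$, and make them links by coloring $\partial A$ blue and $\gamma$ red. Leave the faces along $\beta$ in place, and move each face along $c_{j-1}c_j$ by $\rho_j$. The blue arcs on $\alpha$ land on $\beta$ with the opposite direction, so all blue arcs cancel. The red arcs, in order, traverse $\gamma^*$ and then $\gamma$ backward. By (W), the moved faces tile $N$. Thus $A\rev N$.

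Each half lies in a single face, so the halves also tile $N$. The left half of $S_j$ stays in place, and the right half carries its copy of $\gamma_j$ to the corresponding part of $\gamma^*$. Consequently $\partial N$ is traversed counterclockwise by the arcs $\gamma_1,\dots,\gamma_m$ of the left halves, followed by the reversed arcs $\gamma_m,\dots,\gamma_1$ of the right halves. This description is the same for all the resulting polygons $N_1,\dots,N_k$.

\emph{The second step.}
Let $\Lambda$ be the length of $\gamma$. Parameterize $\partial N_i$ counterclockwise by arc length from $x$, modulo $2\Lambda$. Subdivide it at the copies of all vertices and endpoints of the $\gamma_j$. Their parameters do not depend on $i$. Choose $\theta>0$ smaller than every edge length, such that no two of these parameters sum to $2\theta$ modulo $2\Lambda$. Subdivide further at $\theta$ and $\Lambda+\theta$. Neither of these points lies on a foot.

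On each edge of the subdivision that is not a foot, cut an isosceles triangle with base angle $\varphi$ out of the adjacent half. For small $\varphi$, what remains of each half is a polygon, which we call its \emph{body}. Each triangle and each body has exactly one edge on $\partial N_i$. Color this edge blue and the rest of its boundary red. We have a single cyclic sequence of links that tiles every $N_i$, with the blue edges traversing $\partial N_i$.

Now lay the blue edges along the segment $[0,\Lambda]$ of the horizontal axis. Those with parameters in $[\theta,\Lambda+\theta]$ go from left to right, with their links above the axis. The others return from right to left, with their links below the axis. Every link meets the axis only in its blue edge. We check that the red arcs form a simple closed curve.
\begin{itemize}
\item Red arcs on opposite sides can meet only at hinges. By the choice of $\theta$, they meet only at $0$ and $\Lambda$.
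\item Each triangle lies in the vertical strip over its base. So two triangles on the same side meet at most in a common endpoint of their bases.
\item Two feet on the same side are more than $2d$ apart, and every body has diameter at most $d$. So two bodies on the same side are disjoint.
\item A body is contained in its half, placed by the same motion. This polygon does not depend on $\varphi$ and meets the axis only in the foot. So for small $\varphi$, a triangle on the same side meets the body at most in a common endpoint of their blue edges.
\end{itemize}
Let $C$ be the polygon bounded by the red arcs. The blue edges cancel, so the links tile $C$ by (W). Thus $N_i\rev C$ for every $i$.
\end{proof}

Taking $k=2$ and applying the characterization in \cite[Theorem~3.1]{ADL} to each step gives the following.

\begin{corollary}\label{cor:four}
For polygons $A$ and $B$, the following are equivalent.
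\begin{enumerate}
\item $A$ and $B$ have equal area.
\item $A$ and $B$ are joined by a sequence of four reversible hinged dissections.
\item There are polygons $A=B_0,B_1,\dots,B_4=B$ and polyhedra $P_1,\dots,P_4$ such that $B_{j-1}$ and $B_j$ are noncrossing nets of $P_j$ for each $j$.
\end{enumerate}
\end{corollary}

Exchanging the roles of polygons and polyhedra leads to \emph{refolding}. Chung et al.\ \cite{Chu} joined any two polyhedral manifolds of equal area by two common unfoldings, where the unfoldings may overlap and the intermediate surface need not be a sphere. Demaine and Kamata \cite{DK} showed that almost all pairs of convex polyhedra have no common unfolding. In Corollary~\ref{cor:four}, every net is a simple polygon and every polyhedron is homeomorphic to a sphere.

\section{Polygons That Need Three Steps}

Theorem~\ref{thm:main} cannot be strengthened so that $C$ is one step from every $A_i$. The obstruction is the diameter.

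\begin{theorem}\label{thm:lower}
No polygon is within one step of both the unit square and the $80\times\frac1{80}$ rectangle. In particular, joining these two polygons takes at least three steps.
\end{theorem}

\begin{proof}
Suppose $A\rev B$. In the placement that tiles $B$, the blue arcs form a closed walk $\omega$ that meets every link. Its length is the perimeter of $A$. If $A$ is the unit square, then every link has diameter at most $\sqrt2$, so $B$ has diameter at most $2+2\sqrt2<5$.

Now let $A$ be the long rectangle, and let $\Gamma$ be the image of $\omega$, a connected plane graph. The red arcs cover exactly $\partial B$. So, with finitely many exceptions, a point of $\Gamma$ is interior to $B$ and lies on exactly two blue arcs. It follows that $\Gamma$ has length more than $80$, and that the degree of any point of $\Gamma$ equals the number of times that $\omega$ visits it.

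At most one visit to a given point occurs at a hinge, because the hinges are distinct points of $\partial B$. The links at that hinge occupy a positive angle. At each other visit, a single link occupies the full angle of $A$ at the corresponding boundary point, which is $\pi/2$ at a corner and $\pi$ elsewhere. These sectors do not overlap. Hence every point of $\Gamma$ has degree at most $4$. A point that is not the image of a corner of $A$ has degree at most $2$, and if its degree is $2$, then $\Gamma$ passes straight through it.

Since $\Gamma$ is connected, it is therefore a union of at most $16$ straight segments, each starting at the image of a corner. So $B$ has diameter more than $80/16=5$. The square itself has diameter less than $5$, and the rectangle has diameter more than $5$, which completes the proof.
\end{proof}

Nonconvex polyhedra cannot be avoided in Corollary~\ref{cor:four}, because some polygons fold to no convex polyhedron \cite[Chapter~25]{DO}. By \cite[Theorem~4.1]{ADL}, such polygons have no monotone reversible hinged dissection at all. It remains open whether three steps always suffice between two polygons of equal area.

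\end{document}
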